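# Subminimal Paths of Growing Rank on a Stochastic Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paths between two nodes of a complete graph with $N$ nodes and independent random arc lengths are ranked by length. We obtain the limit law of the $h$-th length for every diverging rank up to $h=\exp(N^{1-o(1)})$; earlier limit laws concern bounded ranks. The law changes at $\ln h\asymp\sqrt N$. Below this scale the fluctuations come from the neighbourhoods of the two end nodes. Above it they are Gaussian, grow with the rank, and come from the whole graph. At the threshold both sources contribute, and the number of paths acquires a log-normal factor. We also find the number of arcs of a typical path and the number of arcs that two paths share.

## 1. Introduction

Ferraro [1] proposed the paths between two nodes of a randomly weighted complete graph as a simple relative of the Sherrington–Kirkpatrick model, with length in the role of energy. For fixed $h$ he computed the length and the number of arcs of the $h$-th shortest path, in the approximation that distinct paths have no common arc. He left open the effect of the neglected correlations, and the growth with $N$ of the number of "subminimal" paths, those nearly as short as the shortest.

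The bottom of this spectrum is now understood. The limit law of the minimum is due to Janson [2] for uniform lengths, and to Bhamidi and van der Hofstad [3] for lengths with a power-law density at zero; see [4,5] for extensions. On sparse random graphs, Bhamidi, van der Hofstad and Hooghiemstra [6] and Daly, Schulte and Shneer [7] proved that the first few lengths form a randomly shifted Poisson process. These are the results closest to ours, and they describe a bounded number of paths. Gerke, Mezei and Sorkin [8] allow growing ranks, but for arc-disjoint paths, of which there are fewer than $N$. Circuits with order $N$ arcs were counted by the cavity method in [9].

Here we treat the diverging ranks up to $\exp(N^{1-o(1)})$, with no approximation. Two features appear:

1. The random shift found at bounded rank governs the spectrum as long as $\ln h\ll\sqrt N$.
2. From $\ln h\asymp\sqrt N$ on, paths share arcs far from their ends. This displaces the lengths and produces a Gaussian fluctuation, driven by one random variable common to all ranks.

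An analogous change at growing energies is known in number partitioning [10].

Our proof divides the number of paths by a random factor before taking its second moment. The idea of removing a simple source of variance in this way goes back to [11,12]; see [13] for a recent use with diverging fluctuations. We build the factor from a martingale, which allows it to be integrated exactly along one or two given paths. At high ranks we also borrow Talagrand's combination of second moments with concentration [14], and Pósa's rotations with standard expansion arguments [15,16].

Section 2 defines the model and states the results. Section 3 computes the correlations between paths. Sections 4 and 5 treat low and high ranks. The appendix proves a lemma on rerouting.

## 2. The model and the results

The arcs of the complete graph on $N$ nodes have independent lengths with density $(\alpha+1)y^\alpha$ on $[0,1]$, where $\alpha>-1$ is fixed. All paths are self-avoiding. Put
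$$
d=\alpha+1,\quad q=2^{-d},\quad \sigma^2=\frac{2q}{1-q},\quad \kappa=\frac{2q}{(1-q)^2},\quad \mathcal N=(\Gamma(d+1)N)^{1/d}.
$$
We multiply all lengths by $\mathcal N$. The length $Y_e$ of the arc $e$ then has density $y^{d-1}/(N\Gamma(d))$ on $[0,\mathcal N]$. Fix two nodes $s,t$. Let $\ell_1<\ell_2<\cdots$ be the lengths of the paths from $s$ to $t$, and let $Z(x)$ be the number of these lengths that are at most $x$.

Write $a_e=\mathrm e^{-Y_e}$ and $\xi_e=a_e-Ea_e$. Then $Ea_e\le 1/N$, and up to errors smaller than any power of $N$,
$$Ea_e=1/N,\qquad Ea_e^2=q/N .$$
For a set $H$ of arcs, $|H|$ is its size, $Y(H)$ is its total length, and $a(H),\xi(H)$ are the products of the $a_e,\xi_e$ over $H$. Set
$$
r=\lceil(\ln\ln N)^2\rceil,\qquad \varepsilon=q^{r/8},\qquad w_i=\sum_\gamma a(\gamma),\qquad \Xi=\frac1{\sigma\sqrt N}\sum_\rho\xi(\rho).
$$
Here $\gamma$ runs over the paths of $r$ arcs starting at the node $i$, and $\rho$ over all oriented paths in the graph with $1\le|\rho|\le r$. Note that $1/\varepsilon$ grows faster than any power of $\ln N$.

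Consider also the random tree in which the arcs from each node to its children have lengths forming an independent Poisson process of intensity $y^{d-1}dy/\Gamma(d)$. The sum of $\mathrm e^{-\text{distance to the root}}$ over generation $j$ is an $L^2$-bounded martingale $W_j$. Its limit $W$ is, up to normalization, the variable of [3]. It has mean one. It is positive almost surely, because the root has infinitely many children and so $P(W=0)\in\{0,1\}$.

**Theorem 1.** *The triple $(w_s,w_t,\Xi)$ converges in law to independent variables $(W,W',\Xi_\infty)$, where $W'$ is a copy of $W$ and $\Xi_\infty$ is standard normal. Suppose that*
$$h\to\infty,\qquad \ln h\le N\exp(-(\ln\ln N)^4),\tag{1}$$
*and put*
$$\tau_h=\frac{\ln(dNh)}{d\sqrt N},\qquad x_h=\ln(dNh)+\frac{1+\sigma^2}{2}\,\tau_h^2 .$$
*There are numbers $m_h=x_h+o(\tau_h^2)$ such that*
$$\ell_h=m_h-\ln(w_sw_t)-\sigma\tau_h\,\Xi+o_P(1+\tau_h).\tag{2}$$
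*If $\tau_h\le1/\varepsilon$, one can take $m_h=x_h$. If $\tau_h>1/\varepsilon$, one can take $m_h=E\ell_h$, and $\operatorname{Var}\ell_h\sim\sigma^2\tau_h^2$.*

Thus $(\ell_h-m_h)/(\sigma\tau_h)$ is asymptotically standard normal when $\ln h\gg\sqrt N$. If instead $\tau_h\to c\in[0,\infty)$, then
$$\ell_h-\ln(dNh)\ \Longrightarrow\ \tfrac12(1+\sigma^2)c^2-\sigma c\,\Xi_\infty-\ln W-\ln W' .$$
For uniform lengths, $\sigma^2=2$ and $W$ is a standard exponential variable. By comparison, equation (13) of [1], continued to large $h$, would give $\ell_h=\ln(dNh)+O_P(h^{-1/2})$.

**Theorem 2.** *Let $x-\ln N\to\infty$ and $\tau=x/(d\sqrt N)=O(1/\varepsilon)$. Then*
$$Z(x)=(1+o_P(1))\,\frac{\mathrm e^{x}}{dN}\,w_sw_t\,\exp\Big(\sigma\tau\,\Xi-\frac{1+\sigma^2}2\,\tau^2\Big).$$

In particular, for fixed $c>0$ there are $(1+o_P(1))\,w_sw_tN^c/d$ paths of length at most $(1+c)\ln N$. This answers the counting question of [1].

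**Theorem 3.** *Assume (1), and choose $\pi,\pi'$ independently and uniformly among the $h$ shortest paths. Then $|\pi|/\ln(Nh)\to1/d$ in probability. If $\tau_h\to\infty$, then also $|\pi\cap\pi'|/\tau_h^2\to\kappa$ in probability.*

The bound on $\ln h$ in (1) is optimal up to a factor $N^{o(1)}$: for $\ln h\ge cN$ even the leading order $\ell_h\sim\ln h$ fails (see the end of section 5). We do not treat the ranks between these two bounds.

Below, $C$ and $c$ are positive constants depending on $d$. The letter $B$ stands for a quantity $\exp(C(\ln\ln N)^3)$, with $C$ changing from line to line. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability smaller than any power of $1/N$. An arc is *light* if $Y_e\le R=(\ln N)^{2+5/d}$, and *heavy* otherwise. It is light with probability $\Delta/N$, where $\Delta=R^d/\Gamma(d+1)\ge\ln^5N$ for large $N$.

## 3. Correlations

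Throughout this section $x-\ln N\to\infty$ and $x\le2N\exp(-(\ln\ln N)^4)$. Put
$$
\theta=\frac{x}{dN},\quad \tau=\theta\sqrt N,\quad \delta=\max(\varepsilon^4,x^{-1/3}),\quad \eta=\delta(1+\tau^2),\quad M=\frac{\mathrm e^{x-\tau^2/2}}{dN}.
$$
We have $\theta\ge1/N$, $1/\delta\le B$, and $B\theta^c\to0$ for every $c>0$. Let $I$ be the set of integers $k$ with $|k-\theta N|\le\delta\theta N$. A path $\pi$ from $s$ to $t$ is *admissible* if $|\pi|\in I$ and $Y(\pi)\le x$.

**Lemma 1.** *The expected number of admissible paths is $M\mathrm e^{O(\eta)+o(1)}$, and a fraction $1-o(1)$ of it comes from paths with only light arcs. The expected number of other paths counted by $Z(x)$ is at most $CN^{-1}\mathrm e^{x-\delta^2x/3}$.*

*Proof.* There are $N^{k-1}c_k$ paths with $k$ arcs, where $c_k=\prod_{i=2}^k(1-i/N)$. For $k\in I$ we have $c_k=\mathrm e^{-\tau^2/2+O(\eta)}$.

Extend the density of the arc lengths to $[0,\infty)$ by the same formula. This gives an upper bound, which is exact when all arcs are light. The event $Y(\pi)\le x$ then has mass $N^{-k}x^{dk}/\Gamma(dk+1)$. On it, the lengths are distributed as $x$ times the first $k$ coordinates of a Dirichlet$(d,\dots,d,1)$ vector.

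Let $y$ be the sum of $J$ of these lengths. Multiplying $y/x$ by an independent Gamma$(dk+1)$ variable gives a Gamma$(dJ)$ variable. By Jensen's inequality,
$$E\,\mathrm e^{\beta y}\le\Big(1-\frac{\beta x}{dk+1}\Big)^{-dJ}\qquad(\beta\le\tfrac12,\ k\in I).\tag{3}$$
Taking $J=1$ and $\beta=1/2$, some coordinate exceeds $R$ with probability at most $CN\mathrm e^{-R/2}$.

It remains to sum over $k$. The Mittag-Leffler series satisfies
$$\Phi(y):=\sum_{k\ge1}\frac{y^{dk}}{\Gamma(dk+1)}\le C\mathrm e^y,\qquad \Phi(y)\sim\frac{\mathrm e^y}d\quad(y\to\infty).\tag{4}$$
The terms of $\Phi(x)$ with $k\notin I$ add up to at most
$$\sum_\pm(1\pm\delta)^{-(1\pm\delta)x}\,\Phi((1\pm\delta)x)\le C\mathrm e^{x-\delta^2x/3}.\tag{5}$$
Since $\delta^2x\to\infty$, the lemma follows. ∎

**Lemma 2.** *There is $\zeta_0\in(0,d/8]$ such that, for $|\zeta|\le\zeta_0$,*
$$E\sum_{\pi\ne\pi'\ \mathrm{admissible}}\mathrm e^{\zeta|\pi\cap\pi'|}\le\frac{M^2}{(1-q)^2}\exp\big((\sigma^2+\kappa\zeta+C\zeta^2)\tau^2+C|\zeta|+C\eta+o(1)\big).$$

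*Proof.* Fix $\pi$, with $k$ arcs, and its lengths. The arcs shared with $\pi'$ form a piece at $s$ with $i\ge0$ arcs, a piece at $t$ with $i'\ge0$ arcs, and $p\ge0$ other pieces. Listed in their order along $\pi'$, the latter have $j_1,\dots,j_p\ge1$ arcs. Their positions and directions on $\pi$ can be chosen in at most $(2k)^p$ ways. Let $J=i+i'+j_1+\dots+j_p$, and let $y$ be the total shared length.

The remaining $m$ arcs of $\pi'$ form $p+1$ stretches. Their sizes can be chosen in $\binom{m-1}p\le((1+\delta)\theta N)^p/p!$ ways. As $m+J\in I$ and $p\le J$, their inner nodes can be chosen in at most
$$N^{m-p-1}\,c_{m+J}/c_{J+p+1}\le N^{m-p-1}\,\mathrm e^{-\tau^2/2+C\eta+C\theta J}$$
ways. Their total length is at most $x-y$ with probability at most $N^{-m}(x-y)^{dm}/\Gamma(dm+1)$.

Uniformly in $0\le y\le x$ we have $\Phi(x-y)\le(1+o(1))\,d^{-1}\mathrm e^{x-(1-\delta)y}$. For $y\le x/2$ this follows from the asymptotics in (4). For $y>x/2$ it follows from the bound in (4), since $\delta x\to\infty$. The sum over $m$ is therefore at most
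$$M\mathrm e^{C\eta+o(1)}\,\frac{((1+\delta)\theta)^p}{p!}\,\mathrm e^{C\theta J-(1-\delta)y}.$$
Multiply by $\mathrm e^{\zeta J}$ and average over the lengths of $\pi$ using (3). The factors depending on $J$ and $y$ become at most $\tilde q^J$, where $\tilde q=q\,\mathrm e^{\zeta+C\delta}<1$. Summing over the pieces gives at most
$$M\mathrm e^{C\eta+o(1)}(1-\tilde q)^{-2}\exp\Big((1+\delta)^2\tau^2\frac{2\tilde q}{1-\tilde q}\Big).$$
Expand in $\zeta$ and sum over $\pi$ as in Lemma 1. ∎

The factor $\mathrm e^{\sigma^2\tau^2}$ signals a fluctuation of the whole graph, which we now isolate.

For an arc $e$, let $G^0_e=\sum_\gamma a(\gamma\setminus e)$, summed over the oriented paths with $2r+1$ arcs and middle arc $e$. Define $G_e$ by keeping only those $\gamma$ for which every arc of $\gamma\setminus e$ is light and every node of $\gamma$ meets at most $2\Delta$ light arcs other than $e$. Then $0\le G_e\le B$, and $G_e$ does not depend on $Y_e$.

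Fix any ordering of all the arcs. Let $g_e$ be the conditional expectation of $G_e$ given the lengths of the arcs earlier than $e$. With $v=E\xi_e^2=(q/N)(1+O(1/N))$, put
$$S=\sum_eg_e\xi_e,\qquad V=v\sum_eg_e^2,\qquad T_1(\pi)=\sum_{e\in\pi}g_e\xi_e,\qquad T_2(\pi)=\sum_{e\in\pi}a_eG_e .$$
Thus $S$ is a martingale sum with predictable variation $V$. For a set $H$ of arcs, let $P_H$ be the product law with density $a(H)/Ea(H)$ relative to $P$.

**Lemma 3.** *We have*
$$EV=N(\sigma^2+O(q^r)),\qquad E\sum_ea_e^2G_e^2=N(\kappa+O(q^r)),\tag{6}$$
$$E(S-\sigma\sqrt N\,\Xi)^2=O(Nq^r).\tag{7}$$
*If $|\pi|\in I$, then $\theta E_\pi T_1(\pi)=\sigma^2\tau^2+O(\eta)$ and $\theta E_\pi T_2(\pi)=\kappa\tau^2+O(\eta)$.*

*Proof.* Always $0\le G_e^0-G_e\le2N^{2r}$. The difference is at most $2N^{2r}\mathrm e^{-R}$ unless some node meets more than $2\Delta$ light arcs. Under any $P_H$ with $H\subset\pi$, this exception has probability at most $N\mathrm e^{-\Delta/4}$. So the difference is $O(\mathrm e^{-c\ln^2N})$ in $L^2(P_H)$. This is negligible even after summation over $N^{r+1}$ terms, and we may compute with $G_e^0$.

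Expand $E(G_e^0)^2$ over pairs $\gamma,\gamma'$. There are at most $B$ patterns of coincidence among their nodes. If their union has $j$ arcs other than $e$, the term is at most $N^{-j}$. The union has at most $j$ nodes off $e$, with equality only for a tree. Hence unions other than trees contribute $O(B/N)$.

For a tree, $\rho=\gamma\cap\gamma'$ is a path with at most $r$ arcs on either side of $e$. Each such unoriented $\rho$ contributes $4(q/N)^{|\rho|-1}(1+O(r^2/N))$. This gives $EG_e^2=4(1-q)^{-2}+O(q^r)$, and so the second formula in (6).

In $Eg_e^2$, a shared arc later than $e$ contributes $N^{-2}$ instead of $q/N$. Up to $O(B/N)$, only those $\rho$ whose latest arc is $e$ remain. On summing over $e$, each $\rho$ occurs at most once, and exactly once if $|\rho|\le r$. There are $\frac12N^{m+1}(1+O(r^2/N))$ paths with $m\le 2r+1$ arcs. So $EV=2N\sum_{m=1}^r q^m+O(Nq^r)$, which is the first formula.

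If $e$ is the latest arc of $\rho$ and $|\rho|\le r$, then
$$E[S\xi(\rho)]=v\,E[G_e\,\xi(\rho\setminus e)]=2v^{|\rho|}(1+O(r^2/N)),$$
because only the $\gamma$ containing $\rho$ contribute. The $\xi(\rho)$ for distinct unoriented $\rho$ are orthogonal, with variance $v^{|\rho|}$. Therefore $ES^2$, $E[S\,\sigma\sqrt N\,\Xi]$ and $\sigma^2N\,E\Xi^2$ all equal $N(\sigma^2+O(q^r))$. This proves (7).

Finally, let $k=|\pi|$, $e\in\pi$ and $H\subset\pi\setminus e$. Classify $\gamma$ by the positions of its arcs in $H\cup\{e\}$; there are at most $4^r$ classes. A class with $p$ runs of such arcs, besides the run through $e$, contributes at most $2(2k/N)^p$ to $E_HG^0_e$. Hence
$$E_HG_e=2\sum_\rho q^{|\rho|-1}+O(B\theta),$$
summed over the subpaths $e\in\rho\subset H\cup\{e\}$ with at most $r$ arcs on either side of $e$.

For $E_\pi g_e$, take $H$ to be the arcs of $\pi$ earlier than $e$. For $E_\pi G_e$, take $H=\pi\setminus e$. Multiply by $E_\pi\xi_e$ or $E_\pi a_e$, both equal to $q+O(1/N)$, and sum over $e$. A subpath with $m$ arcs is counted at most once in $T_1$ and at most $m$ times in $T_2$, with equality if $m\le r$. The two means are therefore $2k\sum_{m\ge1} q^m=\sigma^2k$ and $2k\sum_{m\ge1} mq^m=\kappa k$, up to $O(1+krq^r+kB\theta)$. ∎

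Let $\mathcal E$ be the event $|V-\sigma^2N|\le\delta N$. An admissible path is *good* if $\mathcal E$ holds and
$$|\theta T_1(\pi)-\sigma^2\tau^2|\le C_0\eta,\qquad|\theta T_2(\pi)-\kappa\tau^2|\le C_0\eta,\tag{8}$$
where $C_0$ exceeds the constants of Lemma 3 by one. Write $Z(x)=Z_{\rm good}+Z_{\rm bad}$.

**Lemma 4.** *Let $p_0=\exp(-\theta^{-1/2}(1+\tau^2))$. Then $P(\mathcal E^c)\le p_0$, and the expected number of admissible paths that are not good is at most $Mp_0$. Consequently, for some $\omega\to\infty$,*
$$EZ_{\rm bad}\le M\mathrm e^{-\omega(1+\tau^2)}.\tag{9}$$

*Proof.* Work under $P$ or $P_\pi$, with $|\pi|\in I$. Let $\nabla_f$ be the change caused by resampling $Y_f$, and $E'$ the average over the new value. We use Corollary 3 of [17]: if a function $T$ of independent variables always satisfies $\sum_fE'(\nabla_fT)^2\le K$, then
$$P(|T-ET|>z)\le2\mathrm e^{-z^2/4K}.\tag{10}$$

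Call a node *quiet* if it meets at most $2\Delta+2$ light arcs. The light arcs between quiet nodes form the *quiet graph*, whose balls of radius $r$ have at most $B$ nodes.

Suppose $\nabla_fG_e\ne0$. Then $f$ is light before or after resampling, and some $\gamma$ that is kept before or after contains an end of $f$. All nodes of this $\gamma$ are quiet. So an end of $f$ lies within $r$ steps of an end of $e$ in the quiet graph. An arc off $\pi$ becomes light with probability $\Delta/N$, and $\pi$ has at most two arcs at any node. Hence, in every configuration,
$$\sum_fE'|\nabla_fG_e|\le B,\qquad\sum_{e\in\pi}|\nabla_fG_e|\le B,\qquad\sum_e|\nabla_fG_e|\le BN.\tag{11}$$

The same bounds hold for $g_e$. Indeed, $g_e$ is the average of $G_e(Y^{[e]})$ over an independent configuration $Y'$ of law $P$, where $Y^{[e]}$ equals $Y$ before $e$ and $Y'$ from $e$ on. The first bound follows by averaging. For the other two, fix $Y'$. An arc at a node of the quiet graph of $Y^{[e]}$ is among the first $2\Delta+2$ light arcs of $Y$ at that node, or among the last $2\Delta+2$ light arcs of $Y'$ there. The union of these graphs over $e$ thus has degrees at most $4\Delta+4$, and the previous argument applies.

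It follows that (10) holds with $K=B\theta N$ for $T_1,T_2$, and with $K=BN$ for $V$. Also $|\nabla_fV|\le B$, so $|E_\pi V-EV|\le B\theta N=o(\delta N)$. By Lemma 3, the failure of $\mathcal E$ under $P$, and of $\mathcal E$ or (8) under $P_\pi$, has probability at most
$$6\exp\big(-\delta^2(1+\tau^2)/(B\theta)\big)\le p_0^2 .$$
Now use $1\{Y(\pi)\le x\}\le\mathrm e^xa(\pi)$ and $\sum_\pi Ea(\pi)\le1$. The expected number in question is at most $\mathrm e^xp_0^2\le Mp_0$. Since $\delta^2x/(1+\tau^2)\to\infty$, Lemma 1 then gives (9). ∎

Each path will now receive the random weight
$$Q=M^{-1}\exp(-\theta S+\sigma^2\tau^2/2).$$
This removes the factor $\mathrm e^{\sigma^2\tau^2}$ from Lemma 2.

**Lemma 5.** *If $\zeta=0$, or if $\tau\ge1$ and $|\zeta|\le\zeta_0/2$, then*
$$E\Big[Q^2\sum_{\pi,\pi'\ \rm good}\mathrm e^{\zeta|\pi\cap\pi'|}\Big]\le(1-q)^{-2}\exp\big((\kappa\zeta+C\zeta^2)\tau^2+C|\zeta|+C\eta+o(1)\big).\tag{12}$$
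*Let $\mathcal A$ be the family of good paths with only light arcs. Then*
$$E[Q|\mathcal A|]\ge\mathrm e^{-C\eta-o(1)},\qquad E[QZ_{\rm good}\,w_sw_t]\ge(1-q)^{-2}\mathrm e^{-C\eta-o(1)}.\tag{13}$$
*Moreover, for $0\le z\le1$,*
$$P(|\theta S|\ge z\tau^2)\le3\mathrm e^{-cz^2\tau^2}.\tag{14}$$

*Proof.* For $|\lambda|\le C\theta$, let $\psi_e(\lambda)$ be the logarithm of the conditional mean of $\mathrm e^{-\lambda g_e\xi_e}$ given the earlier arcs. As $|\xi_e|\le1$, it equals $\frac12\lambda^2g_e^2v\,(1+O(B\theta))$. For a set $H$ of arcs define
$$L_{H,\lambda}=\prod_{e\notin H}\exp(-\lambda g_e\xi_e-\psi_e(\lambda)).$$
Integrating the arcs from the latest to the earliest gives the exact identity
$$E[L_{H,\lambda}\mid (Y_e)_{e\in H}]=1.\tag{15}$$
On $\mathcal E$, if $|H|\le4\theta N$, then $\sum_{e\notin H}\psi_e(\lambda)=\frac12\lambda^2N(\sigma^2+O(\delta))$. Markov's inequality with $H=\emptyset$ and $\lambda=\pm z\theta/(2\sigma^2)$, together with Lemma 4, gives (14).

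For good $\pi,\pi'$, the sum of $g_e\xi_e$ over $\pi\cup\pi'$ is at least $T_1(\pi)+T_1(\pi')-B|\pi\cap\pi'|$. So (8) yields
$$MQ=L_{\pi,\theta}\,\mathrm e^{O(\eta)},\qquad M^2Q^2\le L_{\pi\cup\pi',2\theta}\;\mathrm e^{-\sigma^2\tau^2+C\eta+B\theta|\pi\cap\pi'|}.\tag{16}$$
Sum the second bound over all admissible pairs, use (15), and apply Lemma 2 with $\zeta'=\zeta+B\theta$. This proves (12) for the terms $\pi\ne\pi'$.

The diagonal terms contribute at most $CM^{-1}\exp(2|\zeta'|\theta N+C\eta)$. If $x\ge N^{1/4}$, this is at most $\mathrm e^{-x/3}$, which is negligible because $\tau^2=o(x)$. Otherwise $\zeta=0$, $B\tau^2\to0$ and $M\to\infty$, so it is $o(1)$.

For (13), let $\hat P$ be the law of a pair $(\pi,Y)$ proportional to $1\{\pi\text{ admissible}\}P(dY)$. By Lemma 1 and (16), it suffices to bound from below the $\hat P$-means of $L_{\pi,\theta}1\{\pi\in\mathcal A\}$ and of $L_{\pi,\theta}w_sw_t1\{\pi\text{ good}\}$.

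By (15) with $\lambda=2\theta$ we have $\hat EL_{\pi,\theta}^2\le\mathrm e^{B\tau^2}$. Also $w_sw_t\le N^{2r}$. By Cauchy–Schwarz and Lemma 4, dropping the requirement that $\pi$ be good changes both means by $o(1)$. The first mean then becomes the probability that all arcs of $\pi$ are light, which tends to one.

For the second, note that every factor of $L_{\pi,\theta}$ is at least $1-B\theta$, and every monomial of $w_sw_t$ involves at most $2r$ arcs. Integrating in reverse order again,
$$\hat E[L_{\pi,\theta}w_sw_t]\ge(1-B\theta)^{2r}\,\hat E[w_sw_t].$$
Fix $j$. In $w_sw_t$ keep the pairs of paths that follow $\pi$ for exactly $i\le j$ arcs from $s$ and $i'\le j$ arcs from $t$, and then continue through distinct nodes off $\pi$. The continuations have total mean weight $1-o(1)$. By the Dirichlet description in Lemma 1, the first and last $j$ lengths of $\pi$ converge to independent Gamma$(d)$ variables, for which $E\mathrm e^{-Y}=q$. So $\liminf\hat E[w_sw_t]\ge(\sum_{i=0}^{j}q^i)^2$. Let $j\to\infty$. ∎

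We shall use these estimates near $x_h$. If (1) holds and $x=x_h+y$ with $y=O(1+\tau_h^2)$, then $\tau^2=\tau_h^2+O(\eta)$, and so
$$Q=h^{-1}\exp(-y-\theta S+O(\eta)).\tag{17}$$

## 4. Low ranks

We first prove the joint convergence in Theorem 1. Define $w_i^{(j)}$ like $w_i$, with paths of $j$ arcs. The counting in Lemma 3 applies again: up to $O(B/N)$, only unions that are forests, with $s$ and $t$ in different components, contribute. For $j\le j'\le r$ it gives
$$E[w_s^{(j)}w_s^{(j')}]=\sum_{m=0}^jq^m+o(1),\qquad E(w_sw_t)^2=(1-q)^{-2}+o(1).\tag{18}$$
In particular $E(w_s-w_s^{(j)})^2\le Cq^j+o(1)$.

For fixed $j$, deleting the arcs longer than a large constant changes $w_s^{(j)}$ by an arbitrarily small amount in $L^1$. In the remaining sparse random graph, the neighbourhoods of $s$ and $t$ of depth $j$ converge to independent Poisson trees. Hence $(w_s^{(j)},w_t^{(j)})$ converges to two independent copies of $W_j$, and $(w_s,w_t)\Rightarrow(W,W')$.

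The increments of $S$ are at most $B=o(\sqrt N)$, and $V/N\to\sigma^2$ in probability. The martingale central limit theorem and (7) give $\Xi\Rightarrow\Xi_\infty$.

Since $\Xi$ is invariant under permutations of the nodes, for bounded continuous $f_1,f_2,f_3$ we have
$$E[f_1(w_s)f_2(w_t)f_3(\Xi)]=E\Big[f_3(\Xi)\,\frac1{N(N-1)}\sum_{i\ne i'}f_1(w_i)f_2(w_{i'})\Big].$$
The $w_i$ are asymptotically pairwise independent, so the inner average tends in probability to $Ef_1(W)\,Ef_2(W)$. This proves the independence of the three limits.

*Proof of Theorem 2.* If $\tau=O(1/\varepsilon)$, then $\eta\to0$. Expanding the square and using (12), (13) and (18),
$$E(QZ_{\rm good}-w_sw_t)^2\to0 .$$
Since $\theta S=O_P(\tau)$, (9) gives $QZ_{\rm bad}\to0$ in probability. By (7), $\theta S-\sigma\tau\Xi=O_P(\tau\varepsilon^4)=o_P(1)$. As $WW'>0$, the theorem follows. ∎

*Proof of (2) for $\tau_h\le1/\varepsilon$.* For each fixed real $z$, Theorem 2 gives
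$$\ln Z\big(x_h+z(1+\tau_h)\big)-\ln h=z(1+\tau_h)+\ln(w_sw_t)+\sigma\tau_h\Xi+o_P(1).$$
The variable $(\ln(w_sw_t)+\sigma\tau_h\Xi)/(1+\tau_h)$ is tight, and $\ell_h\le x$ exactly when $Z(x)\ge h$. Applying the display on an arbitrarily fine and wide finite grid of values of $z$ proves (2) with $m_h=x_h$. ∎

## 5. High ranks

Now let $\tau_h>1/\varepsilon$. The error $\eta$ can be much larger than the fluctuation $\tau$, so moments no longer determine the law of $\ell_h$. We use them instead to find how often each arc is used by the first $h$ paths. These frequencies form the gradient of the average length, and a Poincaré inequality then identifies its fluctuation.

We need the following lemma, proved in the appendix. Put $\Lambda=2R\ln^3N$ and $c_0=d/(16\mathrm e)$.

**Lemma 6.** *W.o.p. the following statements all hold.*

*(a) If a path from $s$ to $t$ has at most $N/4$ arcs and contains a heavy arc $e$, there is another path from $s$ to $t$ that avoids $e$, differs from the first in at most $C\ln N$ arcs, and has only light new arcs.*

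*(b) For all $y\le c_0N$, we have $Z(y+\Lambda)\ge\exp(\frac12\ln^3N)\,Z(y)$.*

*(c) If $y\le c_0N$ and $Y_e>2\Lambda$, at most $\mathrm e^{-\ln^2N}Z(y)$ of the paths counted by $Z(y)$ contain $e$.*

We apply section 3 at the three values $x=x_h$ and $x=x_h\pm\varepsilon^{1/3}\tau_h^2$. At each of them $\tau\sim\tau_h$ and $\eta\le2\varepsilon^4\tau^2$. Put $u=\varepsilon\tau_h^2$. Then $1+\eta=o(u)$, and $\mathrm e^{-u}$ is smaller than any power of $1/N$. By (14) and (9), outside an event of probability $\mathrm e^{-2u}$,
$$|\theta S|\le C\sqrt\varepsilon\,\tau^2,\qquad Z_{\rm bad}\le h\,\mathrm e^{-\tau^2}.\tag{19}$$

**Lemma 7.** *W.o.p., $|\ell_h-x_h|\le\varepsilon^{1/3}\tau_h^2$.*

*Proof.* Take first $x=x_h-\varepsilon^{1/3}\tau_h^2$. By (12), $QZ_{\rm good}\le\mathrm e^u$ w.o.p. Then (17) and (19) give $Z(x)<h$, which is the lower bound.

For the upper bound take $x=x_h$. Let $X=Q|\mathcal A|$, and let $p_e$ be the fraction of the paths of $\mathcal A$ that contain $e$ (zero if $\mathcal A$ is empty). The mean of $|\pi\cap\pi'|$ over $\mathcal A\times\mathcal A$ is $\sum_ep_e^2$. By (12), (13) and Jensen's inequality,
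$$EX\ge\mathrm e^{-o(u)},\qquad EX^2\le\mathrm e^{o(u)},\qquad E\big[X^2\mathrm e^{\varepsilon\sum p_e^2}\big]\le\mathrm e^{(\kappa+1)u}.$$
The Paley–Zygmund inequality gives $P(X\ge\mathrm e^{-u})\ge\mathrm e^{-o(u)}$. By Markov's inequality, the part of this event where $\sum p_e^2>(\kappa+6)\tau^2$ has probability at most $\mathrm e^{-2u}$. With (17) and (19), we obtain a set $A$ of configurations, with $P(A)\ge\mathrm e^{-u}$, on which
$$|\mathcal A|\ge h\,\mathrm e^{-C\sqrt\varepsilon\tau^2},\qquad\sum_ep_e^2\le C\tau^2 .$$

We use Talagrand's inequality [18] in the form proved by Maurey [19]. Under a product of laws with density $\frac12\mathrm e^{-|z|}$, any Borel set $A$ and any $y>0$ satisfy
$$P(A+6\sqrt y\,\mathsf B_2+9y\,\mathsf B_1)\ge1-\mathrm e^{-y}/P(A),$$
where $\mathsf B_1,\mathsf B_2$ are the unit balls of the $\ell^1$ and $\ell^2$ norms. The variables $d\ln(\mathcal N/Y_e)$ are standard exponential. Give them independent random signs and take $y=2u$. Then w.o.p. there are $Y^*\in A$ and $b_e,b_e'\ge0$ with
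$$|\ln Y_e-\ln Y_e^*|\le b_e+b_e',\qquad\sum_eb_e^2\le Cu,\qquad\sum_eb'_e\le Cu .$$

The set $D=\{e:b_e+b_e'>1\}$ has at most $Cu$ arcs. Each path $\pi$ of the family $\mathcal A(Y^*)$ satisfies
$$Y(\pi\setminus D)\le x_h+2R\sum_{e\in\pi}(b_e+b_e').$$
By Cauchy–Schwarz, the last sum has mean at most $C\tau\sqrt u+Cu\le C\sqrt\varepsilon\tau^2$ over the family. Keep the paths for which it is at most twice this bound; they are at least half of the family.

From each of them remove the heavy arcs of $D$, one at a time, by Lemma 6(a). This changes at most $Cu\ln N=o(N)$ arcs, so the lemma remains applicable. The resulting path has length at most $Y(\pi\setminus D)+CuR\ln N$, and it arises from at most $\mathrm e^{Cu\ln^2N}$ paths $\pi$. Since $u\ln^2N\le\sqrt\varepsilon\tau^2$,
$$Z(x_h+CR\sqrt\varepsilon\,\tau^2)\ge h\,\mathrm e^{-C\sqrt\varepsilon\tau^2}.$$
Applying Lemma 6(b) $\lceil C\sqrt\varepsilon\tau^2\rceil$ times gives $\ell_h\le x_h+C\Lambda\sqrt\varepsilon\tau^2$. This suffices, because $\Lambda\varepsilon^{1/6}\to0$. ∎

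As $\ell_h\le N\mathcal N$ always, it follows that $E\ell_h=x_h+o(\tau_h^2)$. From now on take $x=x_h+\varepsilon^{1/3}\tau_h^2$. Let $\mu_e$ be the fraction of the $h$ shortest paths that contain $e$.

**Lemma 8.** $\displaystyle E\sum_eY_e^2\,(\mu_e-\theta a_eG_e)^2=o(\tau^2)$.

*Proof.* The sums below are bounded by a power of $N$, so events that hold w.o.p. may be assumed. By Lemma 7 and (19), all but a fraction $\mathrm e^{-\tau^2}$ of the $h$ shortest paths are good.

Take $\zeta=\varepsilon^{1/6}$ in (12). By Markov's inequality, (17) and (19), w.o.p.
$$h^{-2}\sum_{\pi,\pi'\ \rm good}\mathrm e^{\zeta|\pi\cap\pi'|}\le\exp\big((\kappa\zeta+C\varepsilon^{1/3})\tau^2\big).$$
Apply Jensen's inequality to the good paths among the first $h$. The others add at most $2N\mathrm e^{-\tau^2}$ to the mean overlap, so
$$\sum_e\mu_e^2\le(\kappa+C\varepsilon^{1/6})\tau^2 .$$
On the other hand, $\sum_e\mu_ea_eG_e$ is the mean of $T_2\ge0$ over the first $h$ paths. So (8) and (6) give
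$$\theta\sum_e\mu_ea_eG_e\ge(\kappa-C\varepsilon^4)\tau^2,\qquad\theta^2E\sum_ea_e^2G_e^2\le(\kappa+C\varepsilon^4)\tau^2 .$$
The leading terms cancel in the square, leaving
$$E\sum_e(\mu_e-\theta a_eG_e)^2\le C\varepsilon^{1/6}\tau^2 .$$
The arcs with $Y_e\le2\Lambda$ therefore contribute at most $C\Lambda^2\varepsilon^{1/6}\tau^2=o(\tau^2)$. For the other arcs, $a_e\le\mathrm e^{-2\Lambda}$, and $\mu_e\le\mathrm e^{-\ln^2N}$ by Lemma 6(c) with $y=\ell_h$. They contribute $o(1)$. ∎

*End of the proof of Theorem 1.* Let $\bar\ell=h^{-1}(\ell_1+\dots+\ell_h)$. This is a Lipschitz, piecewise linear function of the lengths, and $\partial\bar\ell/\partial Y_e=\mu_e$ almost everywhere.

The standard exponential law satisfies the Poincaré inequality with constant $4$ [20]. In terms of $Y_e$ it reads
$$\operatorname{Var}f(Y_e)\le4d^{-2}\,E[Y_e^2f'(Y_e)^2].$$
Let $\mathcal F_e$ be generated by the arcs up to and including $e$, and decompose $\bar\ell-E\bar\ell+\theta S$ into martingale differences. Given the earlier arcs, the difference at $e$ is a centred function of $Y_e$. Because $G_e$ does not depend on $Y_e$, the derivative of this function is
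$$E[\mu_e\mid\mathcal F_e]-\theta a_eg_e=E[\mu_e-\theta a_eG_e\mid\mathcal F_e].$$
The Poincaré and Jensen inequalities and Lemma 8 give
$$E(\bar\ell-E\bar\ell+\theta S)^2\le4d^{-2}E\sum_eY_e^2(\mu_e-\theta a_eG_e)^2=o(\tau^2).$$

By Lemma 6(b), w.o.p. $Z(\ell_h-\Lambda)\le h\exp(-\frac12\ln^3N)$. Hence $0\le\ell_h-\bar\ell\le\Lambda+1=o(\tau)$ w.o.p. Together with (7), this proves
$$E(\ell_h-E\ell_h+\sigma\tau_h\Xi)^2=o(\tau_h^2).$$
Since $E\Xi^2\to1$ and $\ln(w_sw_t)=O_P(1)$, both (2) and the variance formula follow. A sequence of ranks that alternates between the two regimes is split into two subsequences. ∎

*Proof of Theorem 3.* Let $h$ be any rank satisfying (1), and take $x=x_h+K(1+\tau_h^2)$. By Theorem 1, $\liminf P(\ell_h\le x)$ tends to one as $K\to\infty$. For fixed $K$, (9) gives $Z_{\rm bad}=o_P(h)$. Good paths have $(1+o(1))\ln(Nh)/d$ arcs, which proves the first claim.

If $\tau_h\to\infty$, fix a small $\zeta\ne0$ and take $x=x_h+\zeta^2\tau_h^2$. Then $P(\ell_h\le x)\to1$ and $Z_{\rm bad}=o_P(h)$. By (12) and (17), with probability tending to one,
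$$h^{-2}\sum_{\pi,\pi'\ \rm good}\mathrm e^{\zeta(|\pi\cap\pi'|-\kappa\tau^2)}\le\mathrm e^{C\zeta^2\tau^2}.$$
So only a vanishing fraction of the pairs have $\zeta(|\pi\cap\pi'|-\kappa\tau^2)>(C+1)\zeta^2\tau^2$. Use both signs of $\zeta$ and let $\zeta\to0$. ∎

Finally, suppose $\ln h\ge cN$. For $x\ge cN$, the terms of $\Phi(x)$ with $dk\le x/2$ are bounded by (5) with $\delta=1/2$. The other terms enter $EZ(x)$ multiplied by $c_k\le\mathrm e^{-k^2/2N}$. Hence $EZ(x)\le C\mathrm e^{(1-2c')x}$ for some $c'>0$. By Markov's inequality, $\ell_h\ge(1+c')\ln h$ with probability tending to one, as claimed in section 2.

## Appendix

We prove Lemma 6. Let $b=\lceil N/\ln^4N\rceil$. For a set $X$ of nodes, let $\partial X$ be the set of nodes outside $X$ that are joined to $X$ by a light arc. W.o.p.:

1. $|\partial X|\ge9|X|$ whenever $|X|\le b$.
2. Any two disjoint sets of $b$ nodes are joined by a light arc.
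3. Every path from $s$ to $t$ of length at most $c_0N$ has at most $N/8$ arcs.

Indeed, the three failure probabilities are at most
$$\sum_{j\ge1}N^{10j}\mathrm e^{-\Delta j/2},\qquad(\mathrm eN/b)^{2b}\,\mathrm e^{-\Delta b^2/N},\qquad\sum_{k>N/8}\Big(\frac{\mathrm ec_0N}{dk}\Big)^{dk}.$$
The rest of the argument is deterministic.

*(a)* Let $F$ be the set of nodes off the given path, so that $|F|\ge N/2$. Choose $X\subset F$ of largest size subject to $|X|\le2b$ and $|\partial X\cap F|\le|X|$. Property 2 forces $|X|<b$. Put $F_0=F\setminus X$.

By maximality, every nonempty subset of $F_0$ with at most $b$ nodes has more light neighbours in $F_0$ than elements. So balls in the light graph on $F_0$ double until they exceed $b$ nodes. By property 2, this graph has diameter at most $C\ln N$.

Close the given path into a cycle through an auxiliary node joined to $s$ and $t$, and delete $e$. This leaves a path $\Pi$. Keep one end fixed, and move the other end $z$ by either of two operations:

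- *Extension:* append a light arc from $z$ to a node outside the current path and outside $F_0$.
- *Rotation:* add a light arc from $z$ to a node $p$ of the current path, other than $s$, $t$ and the fixed end, and delete the arc that leaves $p$ towards $z$ along the path.

Neither operation deletes an auxiliary arc. Let $X_i$ be the set of ends reachable in at most $i$ operations. During these operations, every added node lies in $X_i$ and every deleted arc has an end in $X_i$.

Suppose $X_i$ has no light neighbour in $F_0$. Then $|X_i|<b$ by property 2. Discard from $\partial X_i$ the nodes $s,t$, the fixed end, and the neighbours of $X_i$ along $\Pi$. By property 1, at least $7|X_i|-3\ge4|X_i|$ nodes $p$ remain.

If such a $p$ is off $\Pi$, an extension makes it an end. If it is on $\Pi$, both its arcs in $\Pi$ are still present, so a rotation makes one of its neighbours along $\Pi$ an end. Each new end arises from at most two nodes $p$. Thus $|X_{i+1}|\ge2|X_i|$.

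Hence, after at most $\log_2N$ operations, the moving end has a light neighbour in $F_0$. Now fix this end and do the same with the other. Join the two ends by a light path through $F_0$ with at most $C\ln N$ arcs, and remove the auxiliary node. The result is the required path. It avoids $e$ because only light arcs were added.

*(b)* Take a path counted by $Z(y)$, and let $m=\lceil\ln^3N\rceil$. By property 3 we can choose $2m$ disjoint sets $F_i^0,F_i^1$ $(1\le i\le m)$ off the path, each with $2b$ nodes.

For every binary word $j_1\dots j_m$ there is a light path with one node in each of $F_1^{j_1},\dots,F_m^{j_m}$, in this order. Indeed, by property 2 and induction, more than $b$ nodes of each set can be reached.

Insert this light path between the first two nodes of the given path. This produces $2^mZ(y)$ distinct paths in all. If either joining arc is heavy, remove it by (a). The results have length at most $y+R(m+C\ln N)\le y+\Lambda$, and each arises at most $\mathrm e^{C\ln^2N}$ times. Since $\ln2>\frac12$, this proves (b).

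*(c)* Apply (a) to each path through $e$ counted by $Z(y)$. The result has length at most $y-2\Lambda+CR\ln N\le y-\Lambda$, and it arises at most $\mathrm e^{C\ln^2N}$ times. So there are at most $\mathrm e^{C\ln^2N}Z(y-\Lambda)$ such paths, and (b) finishes the proof. ∎
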